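# Envy-Free Graph Cutting with Few Edges: A Linear Exponent, W[1]-Hardness, and the Case of Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Eiben, Ganian, Hamm and Ordyniak showed that connected envy-free division of a graph with $k$ edges among $n$ agents can be solved in time $n^{O(k^2)}$. They asked whether the problem is fixed-parameter tractable in $k$, both in general and on paths. We improve the running time to $n^{O(k)}$. We prove that the problem is W[1]-hard, even on a path with one extra leaf, and that an exponent $o(k)$ would give subexponential algorithms for Subset Sum. On paths, where a solution always exists, we prove that finding one is at least as hard as a parameterized version of End-of-Line.

## 1. Introduction

### The problem

We use the model of [1], which builds on [2]. Let $G$ be a connected simple graph with $k$ edges. Each edge is a separate copy of $[0,1]$. Its two endpoints are called *ends*, and each end lies at a vertex. There are $n\ge2$ agents. Agent $a$ has rational utilities $u_a(e)\ge0$, not all zero, each spread uniformly over its edge.

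A *piece* is a finite union of intervals of edges. Intervals may be open, closed, half-open or single points. Two intervals on different edges are *adjacent* if they contain ends at the same vertex. A piece is *connected* if its maximal intervals are connected under adjacency.

An *allocation* partitions the edges into connected pieces, one per agent. It is *envy-free* if no agent values another piece above her own. The problem **EF-GC** is to find an envy-free allocation or report that none exists. The vertex-disjoint variant **EF-VDGC** also requires all ends at a vertex to have the same owner. We write $|I|$ for the input length.

### Previous results

The main theorem of [1] solves both problems in time $n^{O(k^2)}|I|^{O(1)}$. To my knowledge this is the best known bound, and the two questions that close the arXiv version of [1] have remained open:

1. Is EF-GC fixed-parameter tractable (FPT) in $k$?
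2. On a path a solution always exists [3]. Is finding one FPT in $k$, and would a negative answer need an analogue of the W-hierarchy for total problems?

Kawase, Roy and Sanpui [4] recently proved that the path problem is PPAD-complete. Their instances have at least as many edges as agents. Mackenzie and Suzuki [5] proved PPAD-hardness for 13 agents with succinctly described valuations, which can have exponentially many breakpoints. Neither result addresses few edges and many agents.

### New results

**Theorem 1.** Let $\Delta$ be the maximum degree of $G$ and $\nu\le k$ its number of non-leaf vertices.

- (a) EF-GC can be solved in time $2^{O(k)}\min\{n^{2k},\Delta^{2k}n^{k}\}\,|I|^{O(1)}$.
- (b) EF-VDGC can be solved in time $2^{O(k)}n^{\nu}\,|I|^{O(1)}$.

In particular, both can be solved in time $n^{O(k)}|I|^{O(1)}$.

A *fork* is a path with two leaves attached to its last vertex. In *$r$-SUM* we are given $r$ finite sets of integers and a target, and must choose one number from each set so that their sum is the target.

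**Theorem 2.** The decision versions of EF-GC and EF-VDGC are W[1]-hard in $k$, even on forks. Moreover, $r$-SUM reduces in polynomial time to either problem on forks with $O(r)$ edges. Consequently:

- (a) An algorithm with running time $f(k)|I|^{o(k)}$, for any $f$, would solve Subset Sum on $b$ integers in time $2^{\varepsilon b}$ times a polynomial, for every $\varepsilon>0$.
- (b) An algorithm with running time $2^{k^{O(1)}}|I|^{O(k^{1-\varepsilon})}$, for some $\varepsilon\in(0,1)$, would solve 3-SAT with $b$ clauses in time $2^{O(b^{1-\varepsilon'})}$ for some $\varepsilon'>0$.

For paths we reduce from *End-of-Line*. Here maps $S,P$ on $\{0,\dots,N-1\}$ define an arc $u\to v$ whenever $u\ne v$, $S(u)=v$ and $P(v)=u$. Vertex $0$ has an outgoing arc and no incoming arc. The task is to find another vertex whose indegree and outdegree differ.

Usually $S$ and $P$ are Boolean circuits, of total size $s$. The hypothesis *PPAD-ETH* [6] says that this needs time $2^{\tilde\Omega(s)}$. We use it in this form: for some constant $c$, there is no algorithm with running time $2^{O(s/\log^c s)}$.

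We also define *Table End-of-Line*, with parameter $r$. Its vertices are the words of a given length, at most $r$, over $\{0,\dots,B-1\}$. The maps $S,P$ are circuits with at most $r$ gates over this alphabet. Each gate has two inputs and is given by its $B\times B$ table. Satisfiability of such circuits is a constraint satisfaction problem with $O(r)$ variables and can express Clique, so this is a W[1]-style analogue of End-of-Line.

**Theorem 3.** Consider finding an envy-free allocation of a path with $k$ edges.

- (a) Table End-of-Line reduces to this problem in polynomial time, with $k=O(r)$. So the path problem is not FPT unless Table End-of-Line is.
- (b) Under PPAD-ETH, the path problem has no algorithm with running time $2^{2^{k^{o(1)}}}|I|^{O(k^{1-\varepsilon})}$, for any $\varepsilon\in(0,1)$.

**The assumptions.** Theorem 2 answers Question 1 negatively unless FPT = W[1]. Theorem 3 answers Question 2 under assumptions about total problems. I do not derive it from FPT ≠ W[1]: by the argument of [7], a reduction from Clique to the path problem would give certificates for the absence of a clique that can be checked in FPT time.

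The Exponential Time Hypothesis for 3-SAT has recently been claimed to be false [8], and nothing here assumes it. A $2^{o(s)}$ bound does not by itself contradict PPAD-ETH.

**Credit for ideas.** Guessing the owners of ends and then solving a linear program follows [1]. Market equilibria were used for cake cutting without connectivity in [9]. Lemma 5 is a multiplicative form of a standard fact in rent division [10]. Our reductions use nearly uniform valuations and cyclic envy comparisons as in [4]. The main addition is a reservoir of agents, which lets $O(1)$ edges evaluate exactly a function with arbitrarily many linear pieces. Section 5 adapts planar embeddings of lines [11, 12] and the averaging trick of [13].

## 2. The algorithm

### Patterns

Fix an envy-free allocation. Every agent has positive utility for her own piece.

Call an end *linked* if its owner also owns another end at the same vertex. The *pattern* of the allocation is the partial map $\omega$ sending each linked end to its owner. In general, a pattern is a partial map from ends to agents in which an agent who appears at a vertex appears there at least twice. For EF-VDGC we use only the patterns that send all ends at each non-leaf vertex to one agent.

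Agents in the image of $\omega$ are *special*. The others are *plain* and form a set $A_0$. Connectivity gives two facts.

- A plain agent $a$ owns a single interval. It has positive length and lies on an edge $\phi(a)$ with $u_a(\phi(a))>0$.
- Every maximal interval of a special agent contains a linked end.

Let $n_e=|\phi^{-1}(e)|$, and call $(n_e)$ the *count vector*. Suppose $n_e\ge1$. The plain agents on $e$ do not envy one another, so their intervals have a common length $\delta_e$. The rest of $e$ consists of at most two intervals of special agents. Each has length at most $\delta_e$, again by envy-freeness. Hence

$$n_e\le 1/\delta_e\le n_e+2. \tag{1}$$

Now take any pattern $\omega$ and any map $\phi:A_0\to E(G)$, with count vector $(n_e)$. Call the pair *admissible* if, for each special agent $b$, the vertices at which $b$ appears are connected by edges $e$ that have $n_e=0$ and both ends mapped to $b$.

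Define a linear program $\mathrm{LP}(\omega,\phi)$. It has a variable $y_h\ge0$ for each end $h$ in the domain of $\omega$, and a variable $\delta_e\ge0$ for each edge. Let $e_h$ be the edge containing $h$, and put

$$U_a(b)=\begin{cases}\sum_{h:\,\omega(h)=b}u_a(e_h)\,y_h&\text{if $b$ is special},\\ u_a(\phi(b))\,\delta_{\phi(b)}&\text{if $b$ is plain.}\end{cases}$$

The constraints are $n_e\delta_e+\sum_{h:e_h=e}y_h=1$ for all $e$, and $U_a(a)\ge U_a(b)$ for all $a,b$.

**Lemma 4.** The pair $(\omega,\phi)$ of an envy-free allocation is admissible and its program is feasible. Conversely, a feasible solution for any admissible pair yields an envy-free allocation, which is vertex-disjoint if $\omega$ is an EF-VDGC pattern.

*Proof.* A connected piece can pass from one vertex to another only through whole edges. This gives admissibility. The interval lengths give a feasible solution. (If one interval contains two linked ends, split its length between them.)

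Conversely, take a feasible solution. Since $\sum_bU_a(b)=\sum_e u_a(e)>0$, we have $U_a(a)>0$. So $\delta_e>0$ whenever $n_e\ge1$.

Give $\omega(h)$ an interval of length $y_h$ containing $h$, which is a single point if $y_h=0$. Divide the rest of each edge equally among its plain agents. The pieces are connected by admissibility, and their values are the numbers $U_a(b)$. Every end $h$ in the domain of $\omega$ goes to $\omega(h)$, which gives the last claim. ∎

### The counts suffice

**Lemma 5.** Suppose an envy-free allocation has pair $(\omega,\phi)$. Let $\psi$ maximize $\prod_{a\in A_0}u_a(\psi(a))$ among maps with the same count vector as $\phi$. Then some envy-free allocation has pair $(\omega,\psi)$.

*Proof.* Envy-freeness gives $u_a(\psi(a))\delta_{\psi(a)}\le u_a(\phi(a))\delta_{\phi(a)}$ for every $a\in A_0$, and the right sides are positive. Multiply over $a$. Both products contain the same factor $\prod_{e:n_e\ge1}\delta_e^{n_e}$. By the choice of $\psi$, the left product is therefore at least the right one. So every inequality is an equality, and reassigning the plain intervals according to $\psi$ changes nobody's utility. ∎

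Finding $\psi$ is a maximum-weight perfect matching problem between $A_0$ and $n_e$ copies of each edge $e$. The weights are $\log u_a(e)$, and pairs of utility zero are forbidden. Solve it by shortest augmenting paths, using Bellman–Ford, and compare products instead of sums of logarithms. This is exact and takes polynomial time.

### There are few possible counts

We use the following theorem on linear Fisher markets [14]. Let $A_0$ and $E_0$ be nonempty sets of agents and edges. Suppose every agent in $A_0$ values some edge in $E_0$, and every edge in $E_0$ is valued by some agent in $A_0$. Then one can compute in polynomial time rational prices $p_e>0$ and payments $z_{ae}\ge0$ such that

- $\sum_e z_{ae}=1$ for all $a\in A_0$, and $\sum_a z_{ae}=p_e$ for all $e\in E_0$;
- $z_{ae}>0$ only if $e$ maximizes $u_a(e)/p_e$ over $E_0$.

**Lemma 6.** Suppose an envy-free allocation has plain agents $A_0\neq\emptyset$, and let $E_0=\{e:n_e\ge1\}$. Then the prices for $(A_0,E_0)$ satisfy $\sum_{e\in E_0}|n_e-p_e|\le4k$.

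*Proof.* The market theorem applies because $u_a(\phi(a))>0$ for all $a\in A_0$. Let $H=\{e\in E_0:p_e<1/\delta_e\}$. If $\phi(a)=e\in H$ and $f\in E_0\setminus H$, then

$$u_a(e)/p_e>u_a(e)\delta_e\ge u_a(f)\delta_f\ge u_a(f)/p_f .$$

So $a$ pays only for edges in $H$. Summing over these agents gives $\sum_{H}n_e\le\sum_Hp_e$.

By (1), we have $p_e-n_e<2$ on $H$, and $n_e\le p_e$ outside $H$. Writing $x^+=\max(x,0)$, we get

$$\sum_{E_0}(n_e-p_e)^+=\sum_H(n_e-p_e)^+\le\sum_H(p_e-n_e)^+\le2k.$$

Finally, $\sum_{E_0} n_e=|A_0|=\sum_{E_0} p_e$, so the negative parts have the same total as the positive parts. ∎

**Proof of Theorem 1.** Enumerate all patterns $\omega$. If $A_0$ is empty, use only the zero count vector. Otherwise enumerate all sets $E_0$ to which the market theorem applies, and compute their prices. For each, list the positive integer vectors on $E_0$ that have sum $|A_0|$ and lie within $\ell_1$-distance $5k$ of $(\lfloor p_e\rfloor)$. There are at most $2^k\binom{6k}{k}=2^{O(k)}$ candidates.

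For each vector, compute $\psi$ if it exists, test admissibility, and solve $\mathrm{LP}(\omega,\psi)$. By Lemmas 4–6, this finds an envy-free allocation if and only if one exists. The work per pattern is $2^{O(k)}|I|^{O(1)}$.

For EF-VDGC there are $n^\nu$ patterns. For EF-GC there are at most $(n+1)^{2k}$. Alternatively, at a vertex of degree $d$, choose a list of $\lfloor d/2\rfloor$ agents and map each end to a list entry or to nobody. This gives at most $n^{d/2}d^d$ choices at the vertex, and at most $n^k\Delta^{2k}$ in total. ∎

## 3. Simulating piecewise-linear equations

A *PL function* is a continuous piecewise-linear map $\mathbb R\to\mathbb R$, given by an explicit finite list of rational breakpoints and affine pieces. A *system* has variables $x_1,x_2,\dots$ and one equation for each variable. That equation expresses the variable as a nonempty sum of *terms* $f(x_j)$, where each $f$ is a bounded PL function.

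**Theorem 7.** From a system with $q$ terms one can construct in polynomial time:

- (a) an instance on a path with $O(q)$ edges, such that the cut positions of any envy-free allocation give a solution of the system by an explicit affine map;
- (b) an instance on a fork with $O(q)$ edges that, for either EF-GC or EF-VDGC, has an envy-free allocation if and only if the system has a solution with $x_1\ge0$.

The number of edges does not depend on the number of pieces of the functions.

### Step 1: a normal form

Write $[t]_c=\max(-c,\min(c,t))$ and $[t]=[t]_1$. A *concave gate* is a function

$$F(t)=\min_{(\alpha,\beta)\in\mathcal L}(\alpha t+\beta),$$

where $\mathcal L$ is a finite nonempty set of *lines*, all with $\alpha\ge0$.

Rescale all variables by a common positive factor so that, in each equation, the numbers $\sup|f|$ sum to at most $1$.

Every PL function is an affine function plus a linear combination of functions $\min(t-b,0)$. Separating positive and negative coefficients writes it as a difference of two concave gates of polynomial size. So, with one large common factor $\Lambda$, each term $\tau=f(x_j)$ satisfies $f=\Lambda(F_\tau^+-F_\tau^-)$, where $F_\tau^\pm$ are concave gates mapping $[-1,1]$ into $[-1,1]$.

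Replace the system by

$$x_\tau^\pm=F_\tau^\pm([x_j]),\qquad x_i=\Lambda\sum_{\tau\text{ in equation }i}\big([x_\tau^+]-[x_\tau^-]\big).$$

Any solution of the new system has $x_i=\sum f([x_j])\in[-1,1]$ for all $i$, so it solves the rescaled system. Conversely, every solution of the rescaled system extends to the new one.

We may therefore assume that there are $O(q)$ terms and that every equation has the form

$$x_v=F_v\Big(\text{a nonempty sum of terms }\gamma\,[x_{v'}]\Big),\qquad \gamma\in\{-1,1\}, \tag{2}$$

with $F_v$ a concave gate.

### Step 2: rooms

We build a sequence of *rooms* $1,\dots,m$, with $m=O(q)$. Each variable $x_v$ has a consecutive block containing, in this order:

1. one *adder* room for each term in the equation of $x_v$;
2. one *gate room* with function $F_v$;
3. one *port*, consisting of two consecutive rooms, for each term of the system in which $x_v$ occurs;
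4. one *closing* gate room with the constant function $0$.

The block of $x_1$ comes last. In the fork version, its closing function is $\min(t,0)$ instead of $0$. Each term has its own adder $i$, its own port $(j,j+1)$, and a sign $\gamma$.

Choose an integer $\rho\ge m$, of polynomial bit length, with $|F_v(t)|\le\rho$ for all $v$ and all $|t|\le m$. For a concave gate $F$ put

$$\tilde F(t)=F([t]_\rho)+t-[t]_\rho .$$

This function is nondecreasing and equals $F$ on $[-\rho,\rho]$.

Let $M$ be a positive integer and set $t_0=0$. The *room equations* in the unknowns $t_1,\dots,t_m,d$ are

$$
\begin{aligned}
t_i&=t_{i-1}+\gamma[t_j]+d&&\text{for an adder $i$ with port $(j,j+1)$ and sign $\gamma$},&&\text{(R1)}\\
t_i&=t_{i-1}+d&&\text{for each room $i$ of a port},&&\text{(R2)}\\
t_i&=\tilde F(t_{i-1})+d&&\text{for a gate room $i$ with function $F$},&&\text{(R3)}\\
0&=t_m+Md.&&&&\text{(R4)}
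\end{aligned}
$$

**Lemma 8.** Every solution of the room equations has $d\ge0$, and in the path version $d=0$. Solutions with $d=0$ have $|t_i|\le\rho$ for all $i$. Reading $x_v$ as the value $t_i$ at the gate room of $F_v$, they correspond exactly to the solutions of (2), with the additional condition $x_1\ge0$ in the fork version.

*Proof.* Suppose $d<0$, and suppose the value of $t$ entering a block is at most $0$. After the adders it is at most $m$. After the gate room, and after the ports, it is at most $\rho$. Both closing functions vanish at $\rho$, so after the closing room it is at most $d$. By induction over the blocks, $t_m<0$. This contradicts (R4).

Suppose $d>0$ in the path version. The same induction gives the lower bounds $-m$, $-\rho$ and $d$. So $t_m>0$, again contradicting (R4).

If $d=0$, induction shows that each block is entered with value $0$. The adders form the sum in (2), the gate room applies $F_v$, and the ports copy the result. All these values lie in $[-\rho,\rho]$. Equation (R4) is automatic in the path version and says $\min(x_1,0)=0$ in the fork version. The same description constructs the $t_i$ from a solution of (2). ∎

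### Step 3: the instance

Create four *link agents* $a_0,a_1,a_2,a_3$ for each term. Create two identical *gate agents* for each line of each gate room, including the closing rooms. Add four *fillers*. Let $n$ be the number of agents and set $M=n-m$. Then $M\ge4$.

In the path version the cake is $[0,n]$. In the fork version it is a handle $[0,n-2]$ with two prongs of length $1$ attached at $n-2$. Its total length is $n$ in both cases. We write $|P|$ for the length of a piece in these coordinates.

The *core* of room $i$ is $K_i=[i-\frac34,i-\frac14]$. The *reservoir* $R$ is all of the cake beyond $m+\frac14$, including any prongs. Put

$$\eta=\frac1{20n^2},\qquad\theta=\frac{\eta}{20n}.$$

For a small $w>0$ chosen below, let $\kappa_i=2w\mathbf 1_{K_i}$, which has integral $w$. Let $\chi_{j,c}$ be the indicator of the *window* $[j-cw,j+cw]$.

Each agent $a$ has a set of *permitted* places and a perturbation $g_a$. In the first four rows of the table, the term has adder $i$, port $(j,j+1)$ and sign $\gamma$.

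| Agent | Permitted places | $g_a$ |
|---|---|---|
| $a_0$ | $R$, room $j$ | $0$ |
| $a_1$ | rooms $j$, $i$ | $\gamma(\chi_{j,1}-\kappa_j)$ |
| $a_2$ | rooms $i$, $j+1$ | $\gamma(\kappa_{j+1}-\chi_{j,1})$ |
| $a_3$ | room $j+1$, $R$ | $0$ |
| gate agent for line $(\alpha,\beta)$ of room $i$ | room $i$, $R$ | $(1-\alpha)(\rho\kappa_i-\chi_{i-1,\rho})-\beta\kappa_i$ |
| filler | $R$ | $0$ |

Let $Z_a$ be the union of the cores of the rooms not permitted to $a$, together with $R$ if $R$ is not permitted. Agent $a$ has value density

$$1-\eta\mathbf 1_{Z_a}+g_a .$$

Choose a rational $w$, of polynomial bit length, with $w\rho\le\theta$ and $\|g_a\|_1\le\theta$ for all $a$. The windows are centred at integers between $1$ and $m-1$, so they avoid the cores and $R$. All densities are nonnegative: on an agent's window her density is $1\pm\gamma$ or $\alpha$, and elsewhere it is at least $1-\eta$.

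Place vertices at the endpoints of all cores and windows and at $m+\frac14$. This gives a path or fork with $O(m)$ edges, and every density is constant on every edge. The utility of an edge is the integral of the density over it.

### Step 4: envy-freeness implies the room equations

Take any envy-free allocation. When describing pieces, we ignore finitely many points.

**The pieces are close to the rooms.** Every density differs from $1$ by at most $\eta n+\theta\le1/(10n)$ in $L^1$. The owner of a shortest piece does not envy a longest piece, so any two lengths differ by at most $1/(10n)$. The average length is $1$, so all lengths are within $1/(10n)$ of $1$.

Going from left to right, the first $m$ pieces are therefore intervals

$$P_i=[c_{i-1},c_i],\qquad c_0=0,\qquad|c_i-i|\le\tfrac1{10}.$$

In the fork, they cannot reach the branch point $n-2\ge m+2$. The piece $P_i$ contains $K_i$ and avoids $R$ and the other cores. A window centred at $j$ lies in $P_j\cup P_{j+1}$.

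Call the other $M$ pieces *reservoir pieces*. They avoid all cores and windows, and each meets $R$ in length at least $0.9-0.35>\frac12$.

Call $P_i$ permitted to $a$ if room $i$ is, and call a reservoir piece permitted if $R$ is. Then

$$
\begin{aligned}
\big|u_a(P)-|P|\big|&\le\theta&&\text{if $P$ is permitted to $a$},\\
u_a(P)&\le|P|+\theta-\eta/2&&\text{otherwise.}
\end{aligned}\tag{3}
$$

A permitted reservoir piece is worth exactly its length.

**Everyone owns a permitted piece.** The pieces can be reassigned so that everyone has a permitted one. For each term, give $P_j,P_i,P_{j+1}$ to $a_0,a_1,a_2$ respectively. Give the piece of each gate room to one of its gate agents. Give reservoir pieces to the remaining $M$ agents. Call this a *standard assignment*. By (3), its total utility is at least $n-n\theta$.

In the envy-free allocation everyone owns a favourite piece, so its total utility is at least as large. If someone owned a piece not permitted to her, the total would be at most $n+n\theta-\eta/2<n-n\theta$, a contradiction.

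**The reservoir.** The owners of reservoir pieces value these pieces by length. So the reservoir pieces have a common length $\ell$. Define $d$ and $t_i$ by

$$\ell=1+wd,\qquad c_i=i+wt_i .$$

The identity $c_m+M\ell=n$ is (R4). We also have $|P_i|=1+w(t_i-t_{i-1})$, and, for $c\in\{1,\rho\}$,

$$\int_{P_j}(\chi_{j,c}-c\kappa_j)=\int_{P_{j+1}}(c\kappa_{j+1}-\chi_{j,c})=w[t_j]_c . \tag{4}$$

**Links.** Fix a term and let $h=w\gamma[t_j]$. By (4), its agents value their permitted pieces as follows.

- $a_0$ values a reservoir piece at $\ell$ and $P_j$ at $|P_j|$.
- $a_1$ values $P_j$ at $|P_j|+h$ and $P_i$ at $|P_i|$.
- $a_2$ values $P_i$ at $|P_i|$ and $P_{j+1}$ at $|P_{j+1}|+h$.
- $a_3$ values $P_{j+1}$ at $|P_{j+1}|$ and a reservoir piece at $\ell$.

No other agent is permitted in these three rooms. If $a_1$ owns $P_i$, then $a_0$ owns $P_j$, $a_2$ owns $P_{j+1}$, and $a_3$ owns a reservoir piece. Envy-freeness gives

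$$\ell\le|P_j|\le|P_i|-h\le|P_{j+1}|\le\ell .$$

Otherwise $a_2$ owns $P_i$, $a_1$ owns $P_j$, $a_3$ owns $P_{j+1}$, and $a_0$ owns a reservoir piece. Then all four inequalities are reversed. In both cases equality holds throughout, which gives (R1) and (R2).

**Gates.** By (4), a gate agent for the line $(\alpha,\beta)$ of room $i$ values $P_i$ at

$$|P_i|+w\big((1-\alpha)[t_{i-1}]_\rho-\beta\big).$$

The maximum of this over the lines of the room is

$$1+w\big(t_i-\tilde F(t_{i-1})\big). \tag{5}$$

One of these agents owns $P_i$ and does not envy the reservoir pieces, so (5) is at least $\ell$. For every line, at least one of its two agents owns a reservoir piece and does not envy $P_i$, so (5) is at most $\ell$. This gives (R3).

All room equations hold, and Lemma 8 proves Theorem 7(a).

### Step 5: the fork

Take an envy-free allocation of the fork and suppose $d>0$, so that $1<\ell<2$. The piece containing the tip of a prong is connected and longer than the prong, so it contains the whole prong. The two tips belong to different pieces, because $\ell<2$. Both pieces must then continue into the handle. So both contain the handle's end at the branch vertex, which is impossible.

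Hence $d\le0$. By Lemma 8, $d=0$ and the system has a solution with $x_1\ge0$.

Conversely, given such a solution, take the $t_i$ from Lemma 8, with $d=0$ and $t_m=0$. Cut at $c_i=i+wt_i$ for $i\le m$. Cut the rest of the handle into unit intervals, and make each prong a piece. Give all ends at each vertex to one piece touching that vertex, so the partition is vertex-disjoint.

Use a standard assignment in which each gate room goes to an agent attaining the maximum (5). Since $|c_i-i|\le\theta$, the value formulas of Step 4 apply. Together with (R1)–(R3), they show that nobody prefers another permitted piece.

All lengths are within $2\theta$ of $1$. By (3), each agent values her own piece at least $1-3\theta$. She values any piece not permitted to her at most $1+3\theta-\eta/2<1-3\theta$. The allocation is envy-free, which completes the proof of Theorem 7. ∎

## 4. Hardness on forks

A *program* is a sequence of instructions on real numbers. Each instruction adds two earlier values or applies a PL function to an earlier value. Its *length* is the number of instructions.

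Suppose the inputs lie in known bounded intervals. Each function satisfies $|f(t)|\le C(1+|t|)$ for some $C$ of polynomial bit length, so we can bound all intermediate values in polynomial time. Clipping arguments to these bounds makes all functions bounded, including the identity maps in additions, without changing the computation. Thus a program of length $r$ can be written as $r$ equations of a system, with at most $2r$ terms.

**Proof of Theorem 2.** Introduce variables $y_1,\dots,y_r$ with equations $y_i=[y_i]_C$, where $C$ bounds the absolute values of the numbers to be chosen. These equations say exactly that $y_i\in[-C,C]$. For a finite nonempty set $X$, the function $\operatorname{dist}(\cdot,X)$ is PL with $2|X|$ pieces.

We first reduce from $r$-Clique, which is W[1]-hard [15]. Take a graph on $V=\{0,\dots,N-1\}$ with at least one edge, and let $X=\{Nu+v:u\text{ and }v\text{ are adjacent}\}$. A program of length $O(r^2)$ computes

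$$x_1=-\sum_i\operatorname{dist}(y_i,V)-\sum_{i<j}\operatorname{dist}(Ny_i+y_j,X).$$

The resulting system has a solution with $x_1\ge0$ if and only if the graph has an $r$-clique. Theorem 7(b) gives W[1]-hardness.

For $r$-SUM with sets $X_1,\dots,X_r$ and target $Y$, use

$$x_1=-\sum_i\operatorname{dist}(y_i,X_i)-\Big|\sum_iy_i-Y\Big|.$$

This program has length $O(r)$, so the fork has $O(r)$ edges.

For (a), take a Subset Sum instance with $b$ integers and encoding length $L$. Split the integers evenly into $r$ groups, and let $X_i$ be the set of subset sums of group $i$. The fork instance has size $(2^{b/r}L)^{O(1)}$, with an absolute constant in the exponent. The assumed algorithm takes time $(2^{b/r}L)^{o(r)}$, up to a factor depending only on $r$. Choose $r$ to be a sufficiently large constant.

For (b), the textbook reduction turns a 3-CNF formula with $b$ clauses into a Subset Sum instance with $O(b)$ integers of $O(b)$ bits. Take $r=\lceil b^\beta\rceil$, with $\beta\in(0,\frac12)$ so small that the factor $2^{k^{O(1)}}$ is $2^{O(\sqrt b)}$. Then $|I|=2^{O(b/r)}$, and the total time is $2^{O(\sqrt b+b/r^\varepsilon)}=2^{O(b^{1-\beta\varepsilon})}$. ∎

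## 5. Hardness on paths

### Short programs for circuits

**Lemma 9.** Fix an integer $T\ge2$. For integers $B\ge2$ and $r\ge1$, one can construct in time polynomial in $B$ and $r$ a program of length $O(r)$ with the following property. On every $x\in[0,B^r)$ with fractional part at most $1-1/T$, it computes $\lfloor x\rfloor$ and its base-$B$ digits.

*Proof.* Take a PL function equal to $y$ on $[yB^{r-1},(y+1)B^{r-1}-1/T]$ for $y=0,\dots,B-1$, and interpolate between these intervals. It returns the leading digit $y$. Subtract $yB^{r-1}$ and repeat. Finally, recombine the digits. ∎

**Lemma 10.** Let a Boolean circuit of fan-in at most two have at most $s$ inputs, gates and outputs in total, and let $1\le r\le s$. In time $2^{O(s/r)}s^{O(1)}$ one can construct a program of length $O(r)$ computing the same map, with input and output read as binary integers.

*Proof.* Order the inputs and gates topologically, inputs first. In this order, allocate one bit position to each input and one to each incoming wire of each gate. Append one position for each output. Regard these bits as an integer $X$, with the first position most significant.

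Initially the input positions hold the input and the other positions are zero. This is the input multiplied by a power of two. To *process* a node, compute its value from its positions, reset them to zero, and write the value into the positions it feeds. These positions come later and were zero before. After all nodes are processed, $X$ is the output.

Split the nodes into at most $r$ consecutive groups of size at most $\lceil s/r\rceil$. When a group starts, all earlier positions are zero. If $p$ positions follow the group, the content of its own positions is therefore

$$y=\lfloor X/2^p\rfloor<4^{\lceil s/r\rceil}.$$

The bits that the group writes into later positions depend only on $y$. So processing the group maps $X$ to $X-2^py+c(y)$, for an easily computed $c(y)$. This map is affine on each interval $[2^py,2^p(y+1)-1]$. It thus extends to a single PL function with $2^{O(s/r)}$ pieces. ∎

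### From End-of-Line to a system

**Lemma 11.** Suppose $N\le B^r$, and the maps $S,P$ of an End-of-Line instance on $\{0,\dots,N-1\}$ are computed by programs of length $O(r)$. In time polynomial in $B$, $r$ and the encoding lengths of the programs, one can construct a system with $O(r)$ terms. Any rational solution of the system yields a solution of the instance in polynomial time.

*Proof.* We define a planar vector field and then approximate it by a program.

**A flow.** Divide $D=[0,N]^2$ into cells $Q_{uv}=[u,u+1]\times[v,v+1]$. For each arc $u\to v$, send one unit of flow from $Q_{uu}$ vertically to $Q_{uv}$, and then horizontally to $Q_{vv}$. Also send half a unit into $Q_{00}$ through each of its two outer sides.

Flow is conserved in every cell except the cells $Q_{vv}$ where $v$ is a solution. Call these cells *terminal* and the others *regular*.

Vertical flow in column $u$ comes only from the arc leaving $u$, and horizontal flow in row $v$ only from the arc entering $v$, apart from the two half units. So each side carries at most one unit. The flows through the four sides of $Q_{uv}$ are determined by the order relations among

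$$0,\quad u,\quad v,\quad S(u),\quad P(S(u)),\quad P(v),\quad S(P(v)). \tag{6}$$

**A vector field.** In each regular cell, assign heights to the four corners, starting with height $0$ at the top right. Moving right along a side increases the height by the upward flow through that side. Moving up along a side decreases it by the rightward flow. Conservation makes these rules consistent.

Let $h$ be the bilinear interpolation of these heights. Let $g(\xi)$ be the unit vector with angle $225^\circ+360^\circ h(\xi)$.

All corner heights are integers, except at the origin. Where two regular cells meet, their height functions differ by an integer. So $g$ is well defined and continuous on the union of the regular cells. On each such cell it is a translate of one of finitely many smooth functions, determined by the four flows. Hence there is an absolute constant $L$ such that $g$ is $L$-Lipschitz on every convex subset of this union.

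In $Q_{00}$ the heights are $-\frac12$ at the origin, $-1$ at the top left, and $0$ at the other two corners. The angle of $g$ is therefore:

- $45^\circ$ at the origin;
- in $[45^\circ,225^\circ]$ on the bottom side of $Q_{00}$;
- in $[-135^\circ,45^\circ]$ on the left side of $Q_{00}$;
- $225^\circ$ at all other boundary points of $D$ where $g$ is defined, since no flow crosses there.

The outward normal cone of $D$ at $\xi$ is

$$C(\xi)=\{y\in\mathbb R^2: y_i\le0\text{ if }\xi_i<N,\ \ y_i\ge0\text{ if }\xi_i>0\}.$$

It is $\{0\}$ in the interior of $D$. By the list above, $g(\xi)$ makes an angle of at least $45^\circ$ with every nonzero vector of $C(\xi)$. Thus, wherever $g$ is defined,

$$\operatorname{dist}\big(g(\xi),C(\xi)\big)\ge1/\sqrt2 . \tag{7}$$

**A program for the field.** Fix an integer constant $T\ge100(L+1)$. For a point $z\in D$ whose coordinates are multiples of $1/T$, a program of length $O(r)$ does the following.

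1. It computes $u=\min(\lfloor z_1\rfloor,N-1)$ and $v=\min(\lfloor z_2\rfloor,N-1)$ by Lemma 9. Then $z\in Q_{uv}$.
2. It computes the integers (6) and the signs of their differences. The sign of an integer $t$ is $[t]$.
3. From these signs and $T(z-(u,v))\in\{0,\dots,T\}^2$, it looks up a rational vector $\hat g(z)\in[-1,1]^2$. If $Q_{uv}$ is regular, this vector is within $1/100$ of $g(z)$.

The table in the last step has constant size and does not depend on the instance. To read it, combine its arguments linearly into one integer and apply an interpolating PL function for each coordinate. Choose these functions with range in $[-1,1]$. The output then lies in $[-1,1]^2$ even on invalid inputs.

For $\xi\in D$ and $j=0,\dots,T-1$, define a sample point $z^j$ by

$$z^j_i=\lfloor T\xi_i+j/T\rfloor/T\qquad(i=1,2).$$

Then $z^j\in D$ and $\|z^j-\xi\|_\infty\le1/T$. Compute these floors with Lemma 9, using $r+O(1)$ digits. For each $i$, at most one $j$ gives a fractional part above $1-1/T$. So at most two samples are computed incorrectly.

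Let $\bar g(\xi)$ be the average of the $T$ computed values of $\hat g$. It is computed by a program of length $O(r)$.

**The system.** Write this program as equations, as in Section 4, and add

$$\xi_i=\max\big(0,\min(N,\ \xi_i+\bar g_i(\xi))\big)\qquad(i=1,2).$$

The system has $O(r)$ terms. Every solution has $\xi\in D$ and $\bar g(\xi)\in C(\xi)$.

Suppose no terminal cell is within $\ell_\infty$-distance $1/T$ of $\xi$. Each correct sample then gives a vector within $1/100+2L/T$ of $g(\xi)$. Each incorrect sample gives a vector within $3$ of $g(\xi)$. Hence

$$\|\bar g(\xi)-g(\xi)\|\le\frac1{100}+\frac{2L+6}{T}<\frac12,$$

contradicting (7). So one of the at most four cells within that distance of $\xi$ is terminal. Testing them gives a solution of the instance. ∎

**Proof of Theorem 3.** (a) Read words as integers in base $B$. Lemma 9 extracts their letters. A table gate with inputs $y,y'$ is evaluated by applying an interpolating PL function to $By+y'$. The output letters are recombined linearly. Thus $S$ and $P$ have programs of length $O(r)$ and polynomial size. Apply Lemma 11 and then Theorem 7(a).

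(b) Suppose such an algorithm exists, and let $c>0$ be any constant. Given a Boolean End-of-Line instance of sufficiently large size $s$, put

$$r=\lceil\log^{c/\varepsilon}s\rceil,\qquad B=2^{\lceil s/r\rceil}.$$

Lemmas 10 and 11 and Theorem 7(a) produce, in time $2^{O(s/r)}$, a path instance with $k=O(r)$ edges and $|I|=2^{O(s/r)}$. Since $k$ is polylogarithmic in $s$, we have $2^{k^{o(1)}}=s^{o(1)}$. Finding and decoding an allocation therefore takes time

$$2^{s^{o(1)}}\cdot2^{O((s/r)\,r^{1-\varepsilon})}=2^{O(s/\log^cs)}.$$

As $c$ was arbitrary, this contradicts PPAD-ETH. ∎
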